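# On second derivative estimates for non-symmetric Monge–Ampère type equations and prescribed Jacobian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\det\{D^2u-A(\cdot,u,Du)\}=B$ when the matrix $A$ is not symmetric. We show that in every dimension $n\ge3$ both the interior second derivative estimate under condition A3 and the global estimate under A3w are false. Under A3w the counterexample is a prescribed Jacobian equation with polynomial coefficients, and it leads to a second boundary value problem with smooth data and uniformly convex domains which has no classical solution. We also prove that a positive lower bound for the symmetric part of $D^2u-A$ implies interior $C^{2,\alpha}$ estimates, whatever the size of the skew part.

## 1. Introduction

The subject of this paper is the role of symmetry in the regularity theory of the equations
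$$\det\{D^2u-A(\cdot,u,Du)\}=B(\cdot,u,Du).\tag{1.1}$$
Here $A(x,z,p)$ is an $n\times n$ matrix and $B(x,z,p)>0$. We write
$$D^2u-A(\cdot,u,Du)=w+K,\tag{1.2}$$
with $w$ symmetric and $K$ skew-symmetric. A solution is *elliptic* if $w>0$. In that case $\det(w+K)\ge\det w$.

The main source of such equations is the prescribed Jacobian equation
$$\det DTu=\psi(\cdot,u,Du),\qquad Tu=Y(\cdot,u,Du),\tag{1.3}$$
for a vector field $Y$ with $\det Y_p>0$. It has the form (1.1), with
$$A=-Y_p^{-1}(Y_x+Y_z\otimes p),\qquad B=\psi/\det Y_p .\tag{1.4}$$
Its second boundary value problem is
$$Tu(\Omega)=\Omega^*.\tag{1.5}$$
A *classical solution* of (1.3), (1.5) will mean an elliptic solution $u\in C^2(\overline\Omega)$ for which $Tu:\overline\Omega\to\overline{\Omega^*}$ is a diffeomorphism. The matrix (1.4) is symmetric when $Y$ comes from a cost function or a generating function, but not in general.

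Regularity is governed by the condition
$$D_{p_kp_l}A_{ij}\,\xi_i\xi_j\eta_k\eta_l\ge\delta|\xi|^2|\eta|^2\qquad\text{for }\xi\perp\eta,\tag{1.6}$$
which is called A3 if $\delta>0$ and A3w if $\delta=0$. For symmetric $A$ there are two basic estimates. Under A3, elliptic solutions satisfy the interior estimate of Ma, Trudinger and Wang [MTW], [T1],
$$\sup_{\Omega'}|D^2u|\le C,\qquad \Omega'\Subset\Omega.\tag{1.7}$$
The constant is controlled by $\Omega',\Omega,\delta,|u|_{C^1}$, a lower bound for $B$, and the $C^2$ norms of $A$ and $B$. Under A3w, if some function $\varphi$ satisfies $[D_{ij}\varphi-D_{p_k}A_{ij}D_k\varphi]\xi_i\xi_j\ge|\xi|^2$, then Trudinger and Wang [TW, Theorem 3.1] proved
$$\sup_\Omega|D^2u|\le C\big(1+\sup_{\partial\Omega}|D^2u|\big).\tag{1.8}$$
This estimate underlies the classical solvability of the second boundary value problem [TW] and of the Dirichlet problem [JTY]. See [DF], [T2] for further developments, and [L], [S], [F] for counterexamples in the symmetric theory.

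In two dimensions $\det(w+K)=\det w+\det K$, so the symmetric theory applies as soon as $B>\det K$. In higher dimensions $\log\det(w+K)$ is not concave in $w$, and the known proofs break down. The problem of treating non-symmetric $A$ goes back to Trudinger [T1]. The closest earlier work is that of Ngoan and Chung [NC1], [NC2]. They obtain estimates, and solve the Dirichlet problem, when $K$ is small compared with the least eigenvalue of $w$.

We show that neither estimate survives without symmetry. Let $\mathbb B_r$ denote the ball of radius $r$ about the origin.

**Theorem 1.1.** *Let $n\ge3$. There exist positive constants $r,\delta,\Lambda$, smooth coefficients $A^{(j)}(x,p)$, $B^{(j)}(x,p)$ on $\mathbb B_1\times\mathbb B_r$, and elliptic solutions $u_j\in C^\infty(\overline{\mathbb B}_1)$ of the corresponding equations (1.1), such that*

(i) *$|A^{(j)}|_{C^2}+|B^{(j)}|_{C^2}\le\Lambda$ and $B^{(j)}\ge\frac12$;*

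(ii) *$A^{(j)}$ satisfies A3 with constant $\delta$, and indeed (1.6) holds for all $\xi,\eta$;*

(iii) *$|u_j|_{C^1}\to0$, while $|D^2u_j(x_j)|\to\infty$ at points $x_j\to0$.*

*If $n\ge4$, the equations may be taken of the form (1.3), with vector fields $Y^{(j)}(x,p)$ bounded in $C^3$ and $\det Y^{(j)}_p\ge\frac12$.*

For A3w one fixed vector field suffices, namely
$$Y(x,p)=(p_1-x_2p_3,\ p_2+x_1p_3,\ p_3,\dots,p_n).\tag{1.9}$$
When $n=3$, $Tu$ is the gradient of $u$ in a left invariant frame of the Heisenberg group. The matrix $A$ is skew-symmetric and linear in $p$. Hence A3w holds, $\varphi=|x|^2$ is a barrier, and ellipticity means $D^2u>0$. Since $Y$ is also linear in $p$, the domain convexity conditions of [TW] reduce to ordinary uniform convexity.

**Theorem 1.2.** *Let $n\ge3$ and let $Y$ be given by (1.9).*

(i) *On a fixed ball about the origin, the equation $\det DTu=1+x_1^2$ has analytic elliptic solutions $u_\nu$, for all small $\nu>0$, with $D_{33}u_\nu(0)=1/\nu$. They are bounded in $C^1$, and their second derivatives are bounded on the boundary.*

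(ii) *There are smooth, bounded, uniformly convex domains $\Omega,\Omega^*$ and a positive $f\in C^\infty(\overline\Omega)$ with $\int_\Omega f=|\Omega^*|$, for which the problem*
$$\det DTu=f,\qquad Tu(\Omega)=\Omega^*\tag{1.10}$$
*has no classical solution. It has a convex solution $U\in C^1(\overline\Omega)$, smooth and elliptic except at one interior point, with $TU$ a homeomorphism and $U\notin C^{1,\alpha}$ for $\alpha>\frac13$.*

The last theorem shows that the lack of concavity causes no difficulty as long as $w$ stays non-degenerate. It needs neither (1.6) nor smallness of $K$.

**Theorem 1.3.** *Let $u\in C^2(\mathbb B_1)$ solve (1.1), with $|u|+|Du|\le\Lambda$ and $w\ge\lambda I$ for some $\lambda>0$. Suppose that $A$ and $B$ have $C^{0,1}$ norms at most $\Lambda$ on the set $|z|+|p|\le2\Lambda$. Then*
$$|u|_{C^{2,\alpha}(\mathbb B_{1/2})}\le C,$$
*where $\alpha\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda$.*

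Sections 2 to 4 contain the proof of Theorem 1.1. In Section 2 we solve a pair of linear differential inequalities by means of the heat equation. In Section 3 we convert the result into a self-similar solution of the corresponding nonlinear inequalities, and in Section 4 we build the equations from it. Theorem 1.2 is proved in Section 5 and Theorem 1.3 in Section 6. These two sections are independent of the earlier ones. Section 7 contains some remarks on the scope of the results.

## 2. A linear model

We first explain the inequalities to be solved. Let $n=3$, let $K$ have axial vector $(0,-1,-p_3)$, and let $w=D^2u+\operatorname{diag}(-a,1,0)$. Let $v(x_1,y,q)$ be the Legendre transform of $u$ in $x_3$, where $y=x_2$ and $q=p_3$. Put
$$\mathcal D[v]=v_{qq}v_{yy}-(v_{qy}-q)^2.\tag{2.1}$$
For small $v$ and $q$, the equation $\det(w+K)=1$ reads $a=-v_{11}-\mathcal D[v]$ to leading order. Ellipticity asks that $v_{qq}$ and $\mathcal D[v]$ be positive, and A3 asks that $a$ be uniformly convex in $q$. We want $v_{qq}=1/u_{33}$ to be small at one point.

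The function $q^4/12+y^2/2$ has $\mathcal D=0$. It corresponds to the profile $|x_3|^{4/3}$ of the Heinz–Lewy example [S]. The linearization of $\mathcal D$ at this function is
$$L=\partial_q^2+2q\,\partial_q\partial_y+q^2\partial_y^2 .\tag{2.2}$$
In the coordinates $q$ and $\sigma=y-q^2/2$, this is the heat operator $\partial_q^2-\partial_\sigma$.

In this section degrees refer to the dilations $d_\lambda(q,y)=(\lambda q,\lambda^2y)$, which act on $(q,\sigma)$ in the same way. The homogeneous polynomials of degree 4 annihilated by $L$ are the multiples of
$$Q=y^2/2-q^4/12 .$$

**Lemma 2.1.** *Let $g$ be smooth on $\mathbb R^2\setminus\{0\}$ and homogeneous of degree 2, or let $g=|y|$. Then there are a constant $\kappa$ and a function $\Phi$ on $\mathbb R^2\setminus\{0\}$, whose derivatives $\partial_q^i\partial_y^j\Phi$ with $j\le2$ are all continuous, such that*
$$L\Phi=g,\qquad \Phi\circ d_2=16(\Phi+\kappa Q).\tag{2.3}$$

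*Proof.* Suppose first that $g$ is smooth. Choose $\zeta\in C_0^\infty(\mathbb R^2\setminus\{0\})$ with $\sum_{m\in\mathbb Z}\zeta\circ d_{2^{-m}}=1$. Solve $L\Psi=\zeta g$ by convolution with the heat kernel. Then $\Psi$ is smooth, and its derivatives of weight $k$ decay like functions of degree $-1-k$.

Let $P_k$ be the sum of the terms of degree at most $k$ in the Taylor series of $\Psi$ at $0$. Since $L\Psi=0$ near $0$, we have $LP_k=0$. Set
$$\Phi=\sum_{m\ge0}16^m(\Psi-P_4)\circ d_{2^{-m}}+\sum_{m<0}16^m(\Psi-P_3)\circ d_{2^{-m}}.$$
On compact subsets of $\mathbb R^2\setminus\{0\}$, each derivative of the $m$-th term is $O(2^{-|m|})$. Thus $\Phi$ is smooth there and $L\Phi=g$. A shift of the index gives $\Phi\circ d_2=16(\Phi-P_4+P_3)$, and $P_4-P_3$ is a multiple of $Q$.

For $g=|y|$ we use the formula
$$L\big(q^4F(s)\big)=q^2\{(1-2s)^2F''+(4-10s)F'+12F\},\qquad s=y/q^2 .$$
Choose $F\in C_0^\infty(-\frac14,\frac14)$ with $F(0)=F'(0)=0$, so that the expression in braces equals $s$ near $s=0$. Then $F=O(s^3)$. Hence $\Theta=\operatorname{sign}(y)\,q^4F(y/q^2)$ has the stated regularity and is homogeneous of degree 4. The function $|y|-L\Theta$ vanishes near the punctured $q$-axis, so it is smooth away from the origin. The first case applies to it. $\square$

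We now regularize in $y$. Fix an even $\chi\in C_0^\infty(\mathbb R)$ with $0\le\chi\le\frac12$, $\int\chi=1$ and $\int|s|\chi\,ds\ge2$. Write
$$\bar f(q,y,h)=\int f(q,y-hs)\chi(s)\,ds .$$
In particular $\bar Q=(y^2+m_2h^2)/2-q^4/12$, where $m_2=\int s^2\chi\,ds$.

Let $\mathcal X$ be the space of functions on $\mathbb R^3\setminus\{0\}$ with continuous derivatives
$$\partial_q^i\partial_y^j\partial_h^k,\qquad i\le4,\quad j+k\le2 .$$
Convergence in $\mathcal X$ means locally uniform convergence of these derivatives.

If $\Phi$ is given by Lemma 2.1, then $\bar\Phi\in\mathcal X$. Near a point where $q\ne0$ or $h=0$, we may differentiate under the integral sign. Where $h\ne0$, the derivatives in $y$ and $h$ can be placed on $\chi$. By (2.3), the derivatives $\partial_q^i\Phi$ with $i\le4$ are locally bounded by $C(1+|\log|y||)$, so dominated convergence applies. Also $L\bar\Phi=\bar g$, first for $q\neq0$ and then everywhere by continuity.

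Eventually we shall put $h=N(x_1^2+\nu^2)$. With $\tau=x_1^2/(x_1^2+\nu^2)\in[0,1]$, we then have
$$\partial_{x_1}^2f_{qq}=N H_\tau f,\qquad H_\tau f:=2\,(f_{qqh}+2\tau hf_{qqhh}).\tag{2.4}$$

**Lemma 2.2.** *There exist $\phi\in\mathcal X$, $N>0$ and $\kappa\in\mathbb R$ such that*
$$\phi(2q,4y,4h)=16(\phi+\kappa\bar Q)(q,y,h),\tag{2.5}$$
*and, for $h\ge0$ and $0\le\tau\le1$,*
$$L\phi>0,\qquad (L\phi)_{qq}+NH_\tau\phi\le-N/2 .\tag{2.6}$$

*Proof.* Let $\Phi$ be any function from Lemma 2.1. Since $H_\tau\bar Q=0$, the continuous function $H_\tau\bar\Phi$ is invariant under $(q,y,h)\mapsto(2q,4y,4h)$. It is therefore bounded. It vanishes at $h=0$, because $\bar\Phi$ is even in $h$.

Let $\Phi_0$ correspond to $|y|$. By these observations there are $C_0,R_0>0$ such that
$$|H_\tau\bar\Phi_0|\le C_0\ \text{ everywhere},\qquad |H_\tau\bar\Phi_0|\le\tfrac14\ \text{ if }\ q^2+|y|\ge R_0|h| .\tag{2.7}$$
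Choose a non-negative $G\in C_0^\infty(\mathbb R)$ with
$$G''\le\tfrac12\ \text{ on }\mathbb R,\qquad G''(s)\le\tfrac12-2C_0\ \text{ for } s^2\le2R_0 .$$
This is possible because the height and support of $G$ are unrestricted. The function
$$g=q^2/4+|y|\,G\big(q/\sqrt{|y|}\big)$$
is smooth away from the origin and homogeneous of degree 2. It satisfies $g\ge q^2/4$ and $g_{qq}\le1$.

Suppose $q^2+|y|\le R_0h$. The set of $s$ with $|y-hs|\ge h/2$ has $\chi$-measure at least $\frac12$, and on it $g_{qq}(q,y-hs)\le1-2C_0$. Hence $\bar g_{qq}\le1-C_0$ at such points. Together with (2.7), this gives
$$\bar g_{qq}+H_\tau\bar\Phi_0\le\tfrac54\qquad\text{for all } h\ge0 .\tag{2.8}$$

Let $\Phi_1$ correspond to $g$. Choose $N>0$ so that $N|H_\tau\bar\Phi_1|\le\frac14$, and put
$$\phi=\bar\Phi_0+N\bar\Phi_1-hq^2/2 .$$
Then (2.5) holds. By convexity and evenness, $\int|y-hs|\chi\,ds\ge\max(|y|,2h)$. Therefore
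$$L\phi=\int|y-hs|\chi\,ds+N\bar g-h\ \ge\ \tfrac12\max(|y|,2h)+\tfrac14Nq^2>0 .$$
Finally, by (2.8),
$$(L\phi)_{qq}+NH_\tau\phi=N\big(\bar g_{qq}+H_\tau\bar\Phi_0+NH_\tau\bar\Phi_1-2\big)\le-N/2.\qquad\square$$

## 3. A self-similar profile

The term $\kappa\bar Q$ in (2.5) produces a logarithm, so $\phi$ is not a uniformly small perturbation on all scales. We absorb this term by changing the scaling exponent of $q$.

**Proposition 3.1.** *There exist $\ell\in(1,4)$, $N,\delta_0>0$ and $V\in C^\infty(\mathbb R^3\setminus\{0\})$ such that*
$$V(\ell q,4y,4h)=4\ell^2\,V(q,y,h),\tag{3.1}$$
*and, for $h\ge0$ and $0\le\tau\le1$,*
$$V_{qq}>0,\qquad \mathcal D[V]>0,\qquad \mathcal D[V]_{qq}+NH_\tau V\le-\delta_0 .\tag{3.2}$$

*Proof.* Take $\phi,N,\kappa$ from Lemma 2.2. For small $\varepsilon>0$ set
$$\ell=2\sqrt{1+\kappa\varepsilon},\qquad \Gamma(q,y,h)=(\ell q,4y,4h),\qquad \mathcal Sf=(4\ell^2)^{-1}f\circ\Gamma .$$
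Let $V_0=q^4/12+(y^2+m_2h^2)/2$. Then
$$\mathcal SV_0=\frac{\ell^2}{4}\cdot\frac{q^4}{12}+\frac4{\ell^2}\cdot\frac{y^2+m_2h^2}2=V_0-\kappa\varepsilon\bar Q+O(\varepsilon^2).$$
By mollification, choose smooth functions $\phi_\varepsilon$ converging to $\phi$ in $\mathcal X$ as $\varepsilon\to0$. By (2.5), $\mathcal S\phi_\varepsilon\to\phi+\kappa\bar Q$ in $\mathcal X$. So $W=V_0+\varepsilon\phi_\varepsilon$ satisfies $\mathcal SW-W=o(\varepsilon)$. It follows that, for each fixed $m\in\mathbb Z$,
$$\mathcal S^mW-W=o(\varepsilon)\quad\text{in }\mathcal X .\tag{3.3}$$

Fix $\vartheta\in C_0^\infty(\mathbb R^3)$ equal to 1 near the origin, and let $\zeta=\vartheta-\vartheta\circ\Gamma$. Then $\sum_m\zeta\circ\Gamma^m=1$ away from the origin. Define
$$V=\sum_{m\in\mathbb Z}(\zeta\circ\Gamma^m)\,\mathcal S^mW .$$
The sum is locally finite, uniformly for small $\varepsilon$. So $V$ is smooth, $\mathcal SV=V$, and by (3.3)
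$$V=V_0+\varepsilon\phi+o(\varepsilon)\quad\text{in }\mathcal X .$$
Since $\mathcal D[V_0]=H_\tau V_0=0$, on the compact set $\{1\le|(q,y,h)|\le4,\ h\ge0\}$ we have
$$\begin{aligned}
&\mathcal D[V]=\varepsilon L\phi+o(\varepsilon),\qquad V_{yy}=1+O(\varepsilon),\\
&\mathcal D[V]_{qq}+NH_\tau V=\varepsilon\{(L\phi)_{qq}+NH_\tau\phi\}+o(\varepsilon).
\end{aligned}$$
For small $\varepsilon$, (2.6) yields (3.2) on this set, with $\delta_0=\varepsilon N/4$. Here $V_{qq}>0$ follows from $\mathcal D[V]>0$ and $V_{yy}>0$.

Every $\Gamma$-orbit in $\{h\ge0\}\setminus\{0\}$ meets this set. By (3.1), composition with $\Gamma$ multiplies the three expressions in (3.2) by $4$, $\ell^2$ and $1$ respectively. This proves (3.2) everywhere. $\square$

Define $\beta>0$ by $\ell^\beta=4$, and put $\rho=|q|+(|y|+|h|)^{1/\beta}$. Then $\rho\circ\Gamma=\ell\rho$. By (3.1), (3.2) and compactness, for $h\ge0$ we have
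$$|\partial_q^i\partial_{y,h}^jV|\le C_{ij}\,\rho^{2+\beta-i-\beta j},\qquad V_{qq}\ge c\rho^\beta,\qquad \mathcal D[V]\ge c\rho^2 .\tag{3.4}$$

## 4. Failure of the interior estimate

We now prove Theorem 1.1. Small constants $\gamma,\theta,r$ will be fixed, in that order, in terms of $V$ and $n$. We then take $\nu\in(0,1)$, and finally $t>0$ small in terms of $\nu$. Constants may depend on $\nu$ only when it appears as a subscript, and $o(1)$ refers to $t\to0$ with $\nu$ fixed.

**The solutions.** For $x'=(x_1,x_2)$ with $|x'|\le1$, and $q\in\mathbb R$, set
$$v(x',q)=t^2\,V\big(q/t,\ x_2,\ N(x_1^2+\nu^2)\big),$$
$$\mu=v_{qq},\qquad \Delta=\mu v_{22}-(v_{2q}-q)^2=t^2\mathcal D[V],\qquad \omega=t+|q| .$$
At the argument of $V$, the quantity $\rho$ is comparable to $\omega/t$, with constants depending on $\nu$. From (2.4), (3.2) and (3.4) we get
$$c_\nu(\omega/t)^\beta\le\mu\le C_\nu(\omega/t)^\beta,\qquad \mu(0,0)\le C\nu^2,\tag{4.1}$$
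$$\Delta\ge cq^2,\quad \Delta\ge c_\nu\omega^2,\quad |\Delta_{qq}|\le C,\quad -C\le(\Delta+v_{11})_{qq}\le-\delta_0 .\tag{4.2}$$

We write $f=O_m$ if $|\partial_q^i\partial_{x'}^jf|\le C_{\nu,i,j}\,\omega^{m-i}$ for all $i,j$, uniformly in $t$. Products obey $O_mO_k=O_{m+k}$. By (3.4),
$$v_1,\ v_2,\ \Delta=O_2,\qquad 1/\mu=O_0 .\tag{4.3}$$

By (4.1), the map $q\mapsto v_q$ is a diffeomorphism of $\mathbb R$. We define
$$u(x)=qx_3-v(x',q),\qquad\text{where } x_3=v_q(x',q).$$
Thus $u$ is independent of $x_4,\dots,x_n$. We have $Du=(-v_1,-v_2,q,0,\dots,0)$ and, for $i,j\le2$,
$$u_{33}=\frac1\mu,\qquad u_{i3}=-\frac{v_{iq}}\mu,\qquad u_{ij}=-v_{ij}+\frac{v_{iq}v_{jq}}\mu .\tag{4.4}$$

Since $|v_q(x',0)|\le C_\nu t$, (4.1) shows that $|q|\le\omega_0/2$ on $\overline{\mathbb B}_1$, where $\omega_0=C_\nu t^{\beta/(1+\beta)}=o(1)$. It also gives
$$\mu\omega\le C_\nu\qquad\text{for }|q|\le\omega_0 .\tag{4.5}$$
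Consequently $|u|_{C^1}=o(1)$. At the point $v_q(0,0)e_3=o(1)$ we have
$$u_{33}\ge c\nu^{-2}.\tag{4.6}$$

**The coefficients.** Take $\gamma=0$ if $n=3$, and $\gamma>0$ if $n\ge4$. Put
$$a_0=-v_{11}-\frac{\Delta-\gamma q^2}{1+\gamma}=O_2 .\tag{4.7}$$
By (4.2), if $\gamma$ is small enough then
$$\delta_0/2\le(a_0)_{qq}\le C,\qquad -a_0-v_{11}\ge c_\nu\omega^2 .\tag{4.8}$$
Fix $0<\theta\le\delta_0/12$, and a smooth cut-off $0\le\vartheta\le1$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Define $a(x',q)$ and $b(x',q)$ by
$$a_{qq}=\vartheta(q/\omega_0)\{(a_0)_{qq}-6\theta\},\qquad (a,a_q)=(a_0,(a_0)_q)\ \text{ at } q=0,$$
$$b=\frac{q^3}3-\int_0^qa(x',s)\,ds .$$
For $|q|\le\omega_0$ we have $a=a_0-3\theta q^2$ and $b_{x'}=O_3$. For $|q|\le1$ and every $j\ge0$,
$$0\le a_{qq}\le C,\qquad |\partial_{x'}^ja|+|\partial_{x'}^ja_q|=o(1),\qquad |b_{x'}|_{C^2}=o(1).\tag{4.9}$$

From now on $q$ is identified with $p_3$. For $n=3$ and $n\ge4$ respectively, let
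$$M_0=\begin{pmatrix}-a&-q&1\\ q&1&0\\-1&0&0\end{pmatrix},\qquad
M_0=\begin{pmatrix}-a-p_4&-q&1&q\\ q&\gamma&0&1\\-1&0&0&0\\-q&-1&0&1\end{pmatrix}\oplus I_{n-4}.$$
Let $J$ be the value of $M_0$ at $p=0$, $a=0$. Then $\det J=1+\gamma$ and $Je_1=-e_3$. Put
$$E(p)=J^T(|p|^2I+2p\otimes p)J .$$
We shall take $A=-M$, where
$$M=M_0-\theta E(p)+R .\tag{4.10}$$
For $n=3$ we set $R=0$. For $n\ge4$ we set $M=Y_p^{-1}Y_x$, with
$$Y=Jx+p+\big(b-qp_4,\ q^2/2,\ 0,\ -q^2/2,\ 0,\dots,0\big)+\theta|p|^2J^Tp .\tag{4.11}$$

To see that this has the form (4.10), let $P$ be the $p$-derivative of the third term in (4.11). Then $P^3=0$, and direct multiplication gives
$$(I+P)^{-1}J=(I-P+P^2)J=M_0 .$$
Hence $R$ is a fixed smooth function of $(p,a,b_{x'})$ near the origin. If these variables are given weights $1,2,3$, its Taylor series contains only terms of weight at least 3.

By (4.9), on $\mathbb B_1\times\mathbb B_r$ the matrix $M$ is bounded in $C^2$ and $Y$ is bounded in $C^3$. For small $r$ and $t$ these bounds are independent of $\nu$, and $\det Y_p\ge\frac12$. The second $p$-derivatives of $R(p,a,b_{x'})$ are bounded by $Cr+o(1)$. Apart from the entry containing $a$, which is convex in $q$, the entries of $M_0$ are affine in $p$. Therefore
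$$D_{p_kp_l}A_{ij}\xi_i\xi_j\eta_k\eta_l\ge2\theta|J\xi|^2|\eta|^2-(Cr+o(1))|\xi|^2|\eta|^2 .$$
For small $r$ this proves assertion (ii) of Theorem 1.1.

**The equation.** We regard all quantities along $u$ as functions of $(x',q)$, for $|q|\le\omega_0$. Let $M_1$ be the matrix $M_0$ with $a$ replaced by $a_0$ and with $p_4=0$. Since $Du=qe_3+O_2$,
$$M(x,Du)=M_1+q^2E_0+O_3,\qquad E_0=3\theta\,e_1\otimes e_1-\theta E(e_3).\tag{4.12}$$
Note that $(E_0)_{11}=0$.

For a $3\times3$ matrix with symmetric part $\tilde w$, whose skew part has axial vector $k=(K_{23},K_{31},K_{12})$, the determinant is $\det\tilde w+\tilde w(k,k)$. If $n=3$, we apply this to $D^2u+M_1$, with
$$\tilde w=D^2u+\operatorname{diag}(-a_0,1,0),\qquad k=(0,-1,-q).$$
If $n\ge4$, we first take the Schur complement of the identity block with indices at least 4. This leaves the same $k$, and
$$\tilde w=D^2u+\begin{pmatrix}q^2-a_0&q&0\\ q&1+\gamma&0\\0&0&0\end{pmatrix}.$$
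In both cases (4.3) and (4.4) give
$$\tilde w(k,k)=1+\gamma-\frac\Delta\mu,\qquad \det\tilde w=\frac{(1+\gamma)(-a_0-v_{11})+\gamma q^2}{\mu}+O_3 .$$
By (4.7), $\det(D^2u+M_1)=1+\gamma+O_3$.

It remains to add the term $q^2E_0$. We have $D^2u+M_1=J+\mu^{-1}e_3\otimes e_3+O_1$. Deleting the third row and column of $J$ leaves a matrix whose first row and column vanish. Since $(E_0)_{11}=0$, the derivative of $\det$ at $J+\mu^{-1}e_3\otimes e_3$ in the direction $E_0$ is therefore a constant $c_0$, independent of $\mu$. Thus
$$\det\{D^2u+M(x,Du)\}=1+\gamma+c_0q^2+e(x',q),\qquad e=O_3 .$$
So $u$ solves (1.1) in $\mathbb B_1$, with
$$B=1+\gamma+c_0q^2+\vartheta(2q/\omega_0)\,e(x',q).\tag{4.13}$$
The last term has $C^2$ norm at most $C_\nu\omega_0=o(1)$. After decreasing $r$, we obtain assertion (i). For $n\ge4$, $u$ solves (1.3) with $\psi=B\det Y_p$.

**Ellipticity.** The symmetric part of $M_1$ is $\operatorname{diag}(-a_0,\gamma',0,1,\dots,1)$, where $\gamma'=1$ if $n=3$ and $\gamma'=\gamma$ otherwise. For $\xi\in\mathbb R^n$ put
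$$\tilde\xi_3=\xi_3-v_{1q}\xi_1-v_{2q}\xi_2,\qquad \hat\xi=(\xi_2,\tilde\xi_3,\xi_4,\dots,\xi_n).$$
From (4.3), (4.4), (4.12) and $(E_0)_{11}=0$,
$$w(\xi,\xi)\ge(-a_0-v_{11})\xi_1^2+\gamma'\xi_2^2+\frac{\tilde\xi_3^2}\mu+\sum_{i\ge4}\xi_i^2-C_\nu\big(\omega^3\xi_1^2+\omega^2|\xi_1||\hat\xi|+\omega^2|\hat\xi|^2\big).$$
Using (4.5) and (4.8), we conclude that
$$w(\xi,\xi)\ge\big(c_\nu-C_\nu\omega^{1/2}\big)\big(\omega^2\xi_1^2+\omega|\hat\xi|^2\big).$$
So $u$ is elliptic when $t$ is small.

We finally take $\nu_j\to0$, and for each $j$ a sufficiently small $t_j$. Then (4.6) gives assertion (iii), and Theorem 1.1 is proved. $\square$

## 5. The second boundary value problem

For the vector field (1.9) we have $\det Y_p=1$ and $Y_p^{-1}Y_x=p_3J_0$, where $J_0=e_2\otimes e_1-e_1\otimes e_2$. Hence
$$\det DTu=\det(D^2u+u_3J_0)=\det D^2u+u_3^2\det[u_{ij}]_{i,j\ge3}.\tag{5.1}$$

**Local solutions.** Let $y=(x_2,x_4,\dots,x_n)$, and let $v(x_1,y,q)$ be the Legendre transform of $u$ in $x_3$. Let $S=-D^2_{(x_1,y)}v$, and let $S''$ be the block of $S$ belonging to $x_4,\dots,x_n$, with $\det S''=1$ if $n=3$. The equation $\det DTu=1+x_1^2$ becomes
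$$(1+x_1^2)\,v_{qq}=\det S+q^2\det S''.\tag{5.2}$$
We prescribe $v=-h$ and $v_q=0$ on $\{q=0\}$, where
$$h=\frac{|y|^2}2+\varepsilon\Big(\frac{x_1^6}{30}+\frac{x_1^2|y|^2}2\Big)+\frac{\nu x_1^2}2 .$$
Here $\varepsilon>0$ is a small constant depending on $n$. Treating $\nu$ as a further variable, the Cauchy–Kovalevskaya theorem gives a solution analytic in $(x_1,y,q,\nu)$ near the origin. By uniqueness it is even in $q$, in $x_1$ and in each component of $y$.

Give $q$ and $x_1$ weight 1, $y$ weight 2 and $\nu$ weight 4. Let $[m]$ denote a convergent power series whose terms have weight at least $m$. Write
$$v=-h+\frac{q^2}{2}v^{(2)}+\frac{q^4}{24}v^{(4)}+\cdots .$$
Setting $q=0$ in (5.2) gives
$$v^{(2)}=\frac{\det D^2h}{1+x_1^2}=\varepsilon(x_1^4+|y|^2)+\nu+[6].$$
The coefficient of $q^2$ in $\det S$ is therefore $-6\varepsilon x_1^2+[4]$. Also $\det S''=(1+\varepsilon x_1^2)^{n-3}$ at $q=0$. Comparing coefficients of $q^2$ in (5.2), we find
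$$\tfrac12v^{(4)}=1-\lambda x_1^2+[4],\qquad \lambda=1+(9-n)\varepsilon .$$
It follows that
$$S_{11}=\varepsilon x_1^4-6\varepsilon x_1^2q^2+\frac\lambda6q^4+\varepsilon|y|^2+\nu+[6].\tag{5.3}$$
By parity, the other entries of the first row of $S$ are $[3]$, and the block belonging to $y$ is $I+[2]$.

We fix $\varepsilon$ with $54\varepsilon<\lambda$. The quartic form in (5.3) is then positive definite. So for $\nu\ge0$, in a fixed neighbourhood of the origin, we have $S>0$ except at $(x_1,y,q,\nu)=0$. By (5.2), $v_{qq}>0$ with the same exception. At $(x_1,y,q)=0$ we have $v_{qq}=\nu$.

The inverse Legendre transforms $u_\nu$, for small $\nu\ge0$, are therefore defined and convex on a fixed ball. They satisfy $u_\nu(0)=0$ and $Du_\nu(0)=0$. For $\nu>0$ they are analytic and elliptic, with $D_{33}u_\nu(0)=1/\nu$. As $\nu\to0$ they converge to $u_0$ in $C^1$, and smoothly away from the origin, where $u_0$ is also elliptic. This proves Theorem 1.2(i).

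On the $x_3$-axis, for $\nu=0$, we have $x_3=q^3/3+O(q^5)$. Hence
$$D_3u_0\sim(3x_3)^{1/3}.\tag{5.4}$$

**Extension to a global solution.** Since $Y(x,x)=x+O(|x|^2)$, we may choose $r$ so small that $x\mapsto Y(x,x)$ maps $\overline{\mathbb B}_{2r}$ diffeomorphically onto the closure of a uniformly convex domain. We also require the $u_\nu$ to be defined on $\overline{\mathbb B}_{2r}$.

Let $\Omega=\mathbb B_{2r}$ and $P=k(|x|^2-r^2/2)$. Take $k$ so large that, for all small $\nu\ge0$,
$$P\le u_\nu-1\ \text{ in }\mathbb B_{r/2},\qquad P\ge u_\nu+1\ \text{ in }\overline\Omega\setminus\mathbb B_r .$$
Since $TP(x)=2kY(x,x)$, the domain $\Omega^*=TP(\Omega)$ is smooth and uniformly convex.

Let $m(s_1,s_2)$ be a smooth convex regularization of the maximum, with $m_{s_i}\ge0$ and $m_{s_1}+m_{s_2}=1$, which equals the maximum when $|s_1-s_2|\ge1$. Put
$$U_\nu=m(u_\nu,P),\qquad f_\nu=\det DTU_\nu .$$
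Then $D^2U_\nu>0$, except at the origin when $\nu=0$, and $f_\nu=1+x_1^2$ in $\mathbb B_{r/2}$. Thus $f=f_0$ is smooth and positive on $\overline\Omega$, and $f_\nu\to f$ in $C^\infty(\overline\Omega)$.

The map $TU_\nu$ agrees with $TP$ near $\partial\Omega$. It has positive Jacobian away from the origin, and it vanishes only at the origin. By degree theory it is a homeomorphism of $\overline\Omega$ onto $\overline{\Omega^*}$, and a diffeomorphism if $\nu>0$. In particular $\int_\Omega f=\lim\int_\Omega f_\nu=|\Omega^*|$. In view of (5.4), $U=U_0$ has all the properties stated in Theorem 1.2(ii).

**Non-existence.** Suppose that $\tilde U$ is a classical solution of (1.10). Let $\varphi^*$ be a smooth convex defining function for $\Omega^*$. Then $G(x,p)=\varphi^*(Y(x,p))$ is convex in $p$.

We use the obliqueness computation of [U] and [TW, Section 2]. Let $u$ be either $U$ or $\tilde U$. The function $G(x,Du)$ is negative in $\Omega$ and vanishes on $\partial\Omega$. Since $DTu$ is invertible there, differentiation gives
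$$G_p\,(D^2u+u_3J_0)=s\,\mathbf n\quad\text{on }\partial\Omega,$$
where $s>0$ and $\mathbf n$ is the outer unit normal. Multiplying by $G_p$ removes the skew term, so that
$$s\,G_p\cdot\mathbf n=D^2u(G_p,G_p)>0 .\tag{5.5}$$

By (5.4), $U-\tilde U$ is not constant. We may therefore label the two solutions $u^1,u^2$ so that $u^1-u^2$ does not attain its maximum at the origin. By (5.1), this difference solves a linear, locally uniformly elliptic equation without zero order term in $\overline\Omega\setminus\{0\}$.

By the strong maximum principle and the Hopf lemma [GT], the maximum is attained at a boundary point where $Du^1=Du^2+s'\mathbf n$ with $s'>0$. At this point, convexity of $G$ and (5.5) give
$$0=G(x,Du^1)\ge G(x,Du^2)+s'\,G_p(x,Du^2)\cdot\mathbf n>0 .$$
This contradiction completes the proof of Theorem 1.2. $\square$

## 6. Hölder estimates for second derivatives

Theorem 1.3 rests on the fact that concavity is restored by the Legendre transform. The relevant property is convexity in the inverse matrix, of the kind introduced in [ALL].

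**Lemma 6.1.** *For every skew-symmetric $K$, the function*
$$\mathcal G(W)=-\log\det(W^{-1}+K)$$
*is concave on the positive definite symmetric matrices, and its derivative is positive definite.*

*Proof.* After a congruence, which preserves skew-symmetry, it suffices to compute at $W=I$. Let $X$ be symmetric and put $P=(I+K)^{-1}K$. Then
$$\mathcal G(I+sX)=\log\det(I+sX)-\log\det(I+sPX)+\mathcal G(I).$$
The first derivative at $s=0$ is $\operatorname{tr}\{(I+K)^{-1}X\}$, and the symmetric part of $(I+K)^{-1}$ is $(I-K^2)^{-1}>0$.

The second derivative is $\operatorname{tr}(PXPX)-\operatorname{tr}X^2$. The matrix $P$ is normal, with eigenvalues $i\sigma/(1+i\sigma)$ for real $\sigma$, so its operator norm is at most 1. In the Hilbert–Schmidt norm, $\operatorname{tr}(PXPX)\le|PX|^2\le|X|^2$. $\square$

We use the following consequence of the Evans–Krylov theorem and Caffarelli's pointwise estimate [CC, Theorems 6.6 and 8.1]. Let $F$ be concave and uniformly elliptic. Let $v$ be a bounded solution of $F(D^2v)=g$ in a ball centred at $y_0$, where $g$ is continuous and $|g(y)-g(y_0)|\le C|y-y_0|$. Then $v$ differs from a quadratic polynomial by at most $C'|y-y_0|^{2+\alpha}$. The exponent $\alpha>0$ depends only on $n$ and the ellipticity constants. The constant $C'$ depends also on $C$, the radius, $\sup|v|$ and $|g(y_0)-F(0)|$.

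*Proof of Theorem 1.3.* From $\det w\le B$ and $w\ge\lambda I$ we get $|D^2u|\le C$. Hence $\hat A(x)=A(x,u,Du)$ and $\hat B(x)=B(x,u,Du)\ge\lambda^n$ are Lipschitz functions of $x$, with controlled norms.

Fix $x_0\in\mathbb B_{1/2}$. By subtracting a quadratic polynomial from $u$, we may assume that $K=-\hat A(x_0)$ is skew-symmetric. Then $\frac\lambda2I\le D^2u\le CI$ in a ball of controlled radius about $x_0$. So the Legendre transform $v$ of $u$ is $C^2$ in a ball of controlled radius about $y_0=Du(x_0)$. Its Hessian $D^2v=(D^2u)^{-1}$ lies in the convex set
$$\mathcal W=\{C^{-1}I\le W\le2\lambda^{-1}I\}.$$
By (1.1) and the Lipschitz bounds, the continuous function $g=\mathcal G(D^2v)$ satisfies $|g(y)-g(y_0)|\le C|y-y_0|$.

Let $F$ be the infimum of the tangent planes of $\mathcal G$ at points of $\mathcal W$. By Lemma 6.1, $F$ is concave and uniformly elliptic, and $F=\mathcal G$ on $\mathcal W$. The quoted estimate gives
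$$|v-P|\le C|y-y_0|^{2+\alpha},$$
where $P$ is the second order Taylor polynomial of $v$ at $y_0$.

For $x$ near $x_0$, the suprema defining the Legendre transforms of $v$ and $P$ are attained where $|y-y_0|\le C|x-x_0|$. Hence $|u-P^*|\le C|x-x_0|^{2+\alpha}$, where $P^*$ is the quadratic polynomial dual to $P$. Since $x_0$ is arbitrary, the theorem follows. $\square$

## 7. Remarks

**1.** The condition $B>\det K$, which suffices in two dimensions, holds uniformly in all our examples. In Theorem 1.2, and in Theorem 1.1 with $n=3$, we have $\det K=0$. In Theorem 1.1 with $n\ge4$, at $p=0$ we have $B=1+\gamma+o(1)$ and $\det K\le1+o(1)$, so it is enough to take $r$ small. Thus (1.7) and (1.8) extend to non-symmetric matrices under this condition precisely when $n=2$.

**2.** The functions $U_\nu$ of Section 5 are classical solutions of second boundary value problems with fixed $Y,\Omega,\Omega^*$. Their densities converge smoothly to a positive limit, and their second derivatives are unbounded. So the a priori estimate for the second boundary value problem also fails without symmetry.

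**3.** The coefficients in Theorem 1.1 vary with $j$. They are bounded in $C^2$, which is the norm entering (1.7), and we make no claim about higher norms. For $n=3$ the matrices in Theorem 1.1 are not shown to have the special form (1.4). We have not decided whether (1.7) holds under the strict condition A3 for that subclass in three dimensions.
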